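\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Quartions and anyons in arbitrary external fields in $D=2+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We couple the first-order equation for a massive particle of any spin $s>0$
in $D=2+1$, which for $s=1/4$ is the quartion equation, to arbitrary
electromagnetic and gravitational fields. The mass is replaced by an operator
that is determined recursively in a derivative expansion. To all orders the
equation keeps its single degree of freedom. We classify the consistent
couplings and find one that conserves a positive current. We also prove that
the expansion cannot terminate: no coupling with finitely many derivatives
exists, even at first order in the charge. The series is summed for constant
fields and for plane waves.
\end{abstract}

\section{Introduction}

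In three space-time dimensions the spin of a massive particle can be any real
number. A covariant field that carries a fractional spin without the help of
a Chern--Simons field has infinitely many components, and an overdetermined
set of equations must remove all but one of them. An early example is the
quartion equation of Volkov, Sorokin and Tkach \cite{VST,SV}, which has spin
$1/4$. Equations for arbitrary spin were given in \cite{JN,Pl,CP}; see
\cite{HPV,Val} for later accounts.

Minimal coupling to electromagnetism makes these systems inconsistent, as it
does Dirac's positive-energy equation in $D=3+1$ \cite{Dirac,Bog}. Cort\'es
and Plyushchay listed the coupling to gauge fields as an open problem
\cite{CP}. Horv\'athy and Plyushchay described it as unsolved when they
treated its non-relativistic analogue, in which they found a non-locality for
inhomogeneous magnetic fields \cite{HP}. Valverde and Pazetti \cite{VP}
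approached it through worldline supersymmetry. Their action gives quartion
states subject to a Dirac-type and a Klein--Gordon-type constraint, and it
admits a gauge field. However, that field depends only on the anticommuting
coordinate and not on the space-time point, and their mass term is given only
for the free model.

Two neighbouring problems are better understood. Mechanical models of anyons
can be coupled to external fields \cite{CNP,GKL,KR}, and their reduced
quantization gives the gyromagnetic ratio $g=2$ \cite{CNP}. For integer and
half-integer spin, interactions can be sought by deforming the identities
among the field equations \cite{KLS,CRS,Rah}, and in $D=2+1$ they have been
obtained from a chiral formulation \cite{chiral}. We borrow the point of view
of \cite{KLS}. We know of no earlier consistent coupling of the relativistic
infinite-component equations to a general field.

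Our goal is to construct one, with nonzero mass, for every $s>0$ and with no
field equations imposed on the background. The interacting equation is
\begin{equation}
(\gamma^a\Pi_a-\mathcal M)L\Phi=0 .  \label{main}
\end{equation}
Here $\Pi_a$ is the covariant momentum, $L$ is the oscillator spinor, and
$\mathcal M=m+\dots$ is built from the field strengths and the spin
generators. In the simplest version $\mathcal M$ contains no derivatives
acting on $\Phi$. It is a formal series, local at each order. We show that no
finite local expression can do the same job.

Section \textbf{2} describes the spin space and the algebraic facts we need.
Section \textbf{3} starts from the free equation, constructs $\mathcal M$ and
counts the states. It then gives the classification, the conserved current,
the obstruction to finite couplings and the closed forms. The five general
results are labelled I--V. Section \textbf{4} contains our conclusions and
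the questions left open.

\section{The spin space of quartions and anyons}

We use $\eta=\mathrm{diag}(+,-,-)$, $\epsilon^{012}=1$,
$\hat p=\gamma^ap_a$ and
\begin{equation}
\gamma^0=\sigma_3,\quad\gamma^1=i\sigma_2,\quad\gamma^2=i\sigma_1,\qquad
\gamma^a\gamma^b=\eta^{ab}+i\epsilon^{abc}\gamma_c .
\end{equation}
For $s>0$, let $V_s$ be the space of polynomials in a variable $z$, with
$\partial=d/dz$ and
\begin{equation}
J^0=z\partial+s,\qquad J_-=\partial,\qquad J_+=z^2\partial+2sz,\qquad
J_\pm=J^1\pm iJ^2 .
\end{equation}
Then $[J^a,J^b]=-i\epsilon^{abc}J_c$. The $J^a$ are symmetric when the
monomials are orthogonal with $\|z^r\|^2=r!\,\Gamma(2s)/\Gamma(2s+r)$. This
is the discrete series representation with lowest weight $s$. Its vacuum is
the polynomial $1$.

On $\mathbb C^2\otimes V_{s+1/2}$ the Lorentz generators are
$J^a-\frac12\gamma^a$. Define maps from $V_s$ to this space and back by
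\begin{equation}
L=\begin{pmatrix}L_1\\L_2\end{pmatrix}
=\begin{pmatrix}z\partial+2s\\ \partial\end{pmatrix},\qquad
\bar L=(1,\,-z).
\end{equation}
Direct calculation shows that both commute with the Lorentz action, and that
\begin{equation}
J^aL-LJ^a=\tfrac12\gamma^aL,\qquad \bar LL=2s,\qquad
\bar L\gamma^aL=2J^a.  \label{LJ}
\end{equation}
Hence $\Lambda=1-L\bar L/2s$ is a projector whose kernel is the image of $L$.
For $s=1/4$, the spaces $V_{1/4}$ and $V_{3/4}$ are the even and odd states
of an oscillator, and $L=(a^+,a)^T$ is the quartion spinor. Other values of
$s$ correspond to the deformed oscillator of \cite{Pl}.

We call an operator \emph{tensorial} if its repeated commutators with the
Lorentz generators span a finite-dimensional space. Let $\mathcal U_s$ be the
algebra of polynomials in the $J^a$ acting on $V_s$. We need three facts, the
first of which is standard.

The lowest component of an irreducible multiplet of tensorial operators
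commutes with $\partial$ and has a definite weight. It is therefore a
multiple of some $\partial^r$. On $V_s$ the possibilities are realized by
$J_-^l$, of spin $l=0,1,\dots$. From $V_s$ to $V_{s+1/2}$ they are realized
by $J_-^lL_2$, of spin $l+\frac12$. Thus:

\medskip\noindent\textbf{(A)} \emph{The tensorial operators on $V_s$ form
$\mathcal U_s$, which contains each integer spin once. Those from $V_s$ to
$V_{s+1/2}$ form $\mathcal U_{s+1/2}L_1+\mathcal U_{s+1/2}L_2$, which
contains each half-odd spin once.}\medskip

Now consider the Lorentz covariant map $(Y,Z)\mapsto YL+LZ$. Here
$Z\in\mathcal U_s$, and $Y\in\mathcal U_{s+1/2}$ has no spin-zero part. By
(A), its source and its target both contain spin $0$ once and each integer
spin $l\ge1$ twice. It is injective on spin $0$. On the lowest components of
spin $l\geq1$ it gives
\begin{equation}
y\,\partial^lL+\zeta\,L\partial^l=(y+\zeta)L\partial^l
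+y\begin{pmatrix}l\,\partial^l\\0\end{pmatrix},
\end{equation}
which vanishes only for $y=\zeta=0$. The map is therefore bijective:

\medskip\noindent\textbf{(B)} \emph{Every tensorial operator
$X:V_s\to\mathbb C^2\otimes V_{s+1/2}$ has a unique decomposition $X=YL+LZ$
with $Y$ and $Z$ as above.}\medskip

Finally, we have $J_-L_1=(J^0+s+\frac12)L_2$ and
$(J^0-s-\frac12)L_1=J_+L_2$. By (A), every tensorial operator
$V_s\to V_{s+1/2}$ is then equal to $u(J_+)L_1$ modulo
$\mathcal U_{s+1/2}L_2$, for some polynomial $u$. It annihilates the vacuum
only if $u=0$:

\medskip\noindent\textbf{(C)} \emph{A tensorial operator $V_s\to V_{s+1/2}$
that annihilates $1$ belongs to $\mathcal U_{s+1/2}\,\partial$.}

\section{Relativistic Dynamics in External Fields}

\subsection{Free case}

For $m>0$, the free equation of \cite{VST,Pl} reads in momentum space
\begin{equation}
S_0\Phi=0,\qquad S_0=(\hat p-m)L,\qquad
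\hat p=\begin{pmatrix}p_0&p_+\\-p_-&-p_0\end{pmatrix},
\end{equation}
where $p_\pm=p_1\pm ip_2$. Its two components are tied together by
\begin{equation}
(\hat p+m)S_0=L\,(p^2-m^2).  \label{id0}
\end{equation}
In particular, both $p^2-m^2=\bar L(\hat p+m)S_0/2s$ and the Majorana
operator $K_0=p\cdot J-sm=\frac12\bar LS_0$ are left multiples of $S_0$. The
vector equations of \cite{CP} are $\bar L\gamma^aS_0\Phi=0$. Since
$\bar L\gamma^a\chi=0$ for all $a$ implies $\chi=0$, a coupling of the spinor
system also gives a coupling of the vector system.

The second row of $S_0\Phi=0$ is an ordinary differential equation in $z$.
For $p_0\ne-m$ its solutions are the multiples of
\begin{equation}
u_p(z)=\Big(1+\frac{p_-z}{p_0+m}\Big)^{-2s}.  \label{up}
\end{equation}
At rest, that is at $p=(m,0,0)$, we have $u_p=1$ and
\begin{equation}
S_0=\begin{pmatrix}0\\-2m\partial\end{pmatrix},\qquad
\hat p+m=\begin{pmatrix}2m&0\\0&0\end{pmatrix},\qquad K_0=mz\partial .
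\label{rest}
\end{equation}

Several calculations below are done at rest and then made covariant, as
follows. A multiplet of integer spin $l$ has exactly one rotation-invariant
direction, spanned by the traceless part of $p^{\otimes l}$ at rest. A
multiplet of half-odd spin has none. Moreover, a covariant polynomial that
vanishes at rest vanishes on the upper mass shell. Thus:

\medskip\noindent\textbf{(D)} \emph{In a sum of finite-dimensional Lorentz
multiplets, every rotation-invariant vector is the value at rest of a
covariant polynomial in $p$. A covariant polynomial that vanishes at rest is
divisible by $p^2-m^2$.}

\subsection{Interaction}

Let the metric and the potential $A_a$ be smooth and otherwise arbitrary. We
work locally, in an orthonormal frame, and put
\begin{equation}
\Pi_a=i\hbar\nabla_a-eA_a,\qquad f^a=\tfrac e2\epsilon^{abc}F_{bc},\qquad
[\nabla_a,\nabla_b]=i\epsilon_{abc}\,\mathcal G^{cd}\mathcal J_d .
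\end{equation}
Here $\nabla$ is the Levi-Civita derivative and $\mathcal J$ is the Lorentz
generator of the field on which it acts. Up to a conventional sign,
$\mathcal G^{ab}$ is the Einstein tensor. The objects $L$, $\bar L$,
$\gamma^a$ and $J^a$ are covariantly constant. On fields with values in
$\mathbb C^2\otimes V_{s+1/2}$,
\begin{equation}
\hat\Pi^2=\Pi^2+\hbar\hat f+\hbar^2\mathcal R,\qquad
\mathcal R=\mathcal G^{ab}\gamma_a\big(J_b-\tfrac12\gamma_b\big).
\label{square}
\end{equation}

By a \emph{local operator} we mean a formal series $\sum_{k\ge0}\hbar^kO_k$
in which each $O_k$ is a finite sum of terms
$T^{a_1\dots a_r}\Pi_{a_1}\cdots\Pi_{a_r}$. The symmetric coefficients $T$
are covariant polynomials in $f$, $\mathcal G$ and their covariant
derivatives, with values in tensorial operators. Local operators are thus
gauge and Lorentz covariant, and $\hbar$ organizes the derivative expansion.
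The \emph{symbol} is $O_0$ with $\Pi$ replaced by a commuting vector $p$. The
symbol of a product is the product of the symbols, and an operator with zero
symbol is $\hbar$ times a local operator. When we apply (D) to symbols, the
background tensors are counted as part of the multiplets.

A \emph{coupling} is a local operator $S$ with symbol $S_0$. If a combination
$RS$ of the equations has zero symbol, then $RS=\hbar X$, and every solution
must obey $X\Phi=0$. We call $S$ \emph{consistent} if no new condition arises
in this way:
\begin{equation}
RS=\hbar X\quad\Longrightarrow\quad X=R'S\ \text{ for some local }R' .
\label{cons}
\end{equation}
The minimal coupling $(\hat\Pi-m)L$ fails this test. In flat space
(\ref{square}) gives the condition $\Lambda\hat fL\Phi=0$, which the vacuum
satisfies only if the electric field vanishes in the rest frame.

We claim that $S$ is consistent if and only if (\ref{id0}) can be deformed to
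\begin{equation}
\mathcal DS=LH,  \label{id}
\end{equation}
with local $\mathcal D$ and $H$ whose symbols are $\hat p+m$ and $p^2-m^2$.

Suppose first that $S$ is consistent. The operator $\Lambda(\hat\Pi+m)S$ has
zero symbol, so it equals $\hbar R'S$. Then (\ref{id}) holds with
$\mathcal D=\hat\Pi+m-\hbar R'$ and $H=\bar L(\hat\Pi+m)S/2s$.

Conversely, assume (\ref{id}) and let $RS=\hbar X$. The symbol of $R$ obeys
$R_0S_0=0$. Since $\partial$ is surjective, (\ref{rest}) shows that
$R_0(\hat p-m)=0$ at rest. By (D), $R_0(\hat p-m)=(p^2-m^2)C_0$ for some
symbol $C_0$. It follows that $R_0=C_0(\hat p+m)$ and $C_0L=0$, so that
$C_0\Lambda=C_0$. Choose $C$ with symbol $C_0$. Then
$R-C\Lambda\mathcal D=\hbar R'$ for some local $R'$, while
$C\Lambda\mathcal DS=0$ by (\ref{id}). Hence $X=R'S$, which proves the claim.

\subsection{The mass operator}

We solve (\ref{id}) by changing only the mass. Let $\mathcal M$ be a local
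operator with coefficients in $\mathcal U_{s+1/2}$, so that they commute with
the $\gamma^a$. We require
\begin{equation}
(\hat\Pi+\mathcal M)(\hat\Pi-\mathcal M)L=LH .  \label{master}
\end{equation}
Write $\mathcal M=m+\omega+\mathcal N$, with $\omega$ and $\mathcal N$ of
order $\hbar$. The coefficients of $\omega$ are multiples of the identity,
and those of $\mathcal N$ have no spin-zero part. We prescribe $\omega$
freely.

With $\mathcal N=0$ and $H=\Pi^2-m^2$, equation (\ref{master}) holds modulo
$\hbar$. Suppose that its left side minus its right side is $\hbar^kX$. Apply
(B) to each coefficient of the symbol of $X$, so that
$X=YL+LZ+O(\hbar)$. Now add $\hbar^kY/2m$ to $\mathcal N$ and $\hbar^kZ$ to
$H$. Because $[\hat\Pi,Y]=O(\hbar)$, the difference of the two sides changes
by $-\hbar^k(YL+LZ)+O(\hbar^{k+1})$. The error is now of order
$\hbar^{k+1}$. By the uniqueness in (B), no other correction achieves this.
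Induction on $k$ determines $\mathcal N$ and $H$, and we write
$S_\omega=(\hat\Pi-\mathcal M)L$.

Adding $\hbar^kw$ to $\omega$ and $-2m\hbar^kw$ to $H$ preserves
(\ref{master}) through order $\hbar^k$. Uniqueness therefore gives
\begin{equation}
S_{\omega+\hbar^kw}=S_\omega-\hbar^kwL+O(\hbar^{k+1}).  \label{shift}
\end{equation}

For $\omega=0$, no derivative acting on $\Phi$ is ever generated. Indeed, let
$\mathcal M$ and $U$ be functions of $x$ with values in
$\mathcal U_{s+1/2}$ and $\mathcal U_s$, and let $H=\Pi^2-U$. By
(\ref{square}), equation (\ref{master}) becomes
\begin{equation}
\big(\mathcal M^2+i\hbar\gamma^a\nabla_a\mathcal M-\hbar\hat f
-\hbar^2\mathcal R\big)L=LU.  \label{ric}
\end{equation}
Put $\mathcal M=\sum\hbar^k\mathcal M_k$ and $U=\sum\hbar^kU_k$, with
$\mathcal M_0=m$ and $U_0=m^2$. For $k\geq1$ we get
\begin{equation}
2m\mathcal M_kL-LU_k=\Big(\delta_{k1}\hat f+\delta_{k2}\mathcal R
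-i\gamma^a\nabla_a\mathcal M_{k-1}
-\sum_{j=1}^{k-1}\mathcal M_j\mathcal M_{k-j}\Big)L,  \label{rec}
\end{equation}
which (B) solves algebraically at each order. We have proved:

\medskip\noindent\textbf{I.} \emph{For every $s>0$, $m>0$ and $\omega$ there
is a unique $\mathcal M=m+\omega+\mathcal N$ satisfying (\ref{master}). The
resulting equation (\ref{main}) is consistent in every electromagnetic and
gravitational background. For $\omega=0$ it is of first order, and
$\mathcal M$ is given by (\ref{rec}).}\medskip

To find the first terms, let $Q^{ab}$ be the symmetric traceless part of
$J^aJ^b$. From (\ref{LJ}) and the value $J^aJ_a=s(s-1)$ on $V_s$ we obtain
$\gamma\cdot J\,L=(s+\frac12)L$. Modulo $L\,\mathcal U_s$ we then have
\begin{equation}
\gamma^aL\equiv2J^aL,\qquad
\gamma^aJ^bL\equiv(Q^{ab}+is\,\epsilon^{abc}J_c)L .
\end{equation}
This gives $U_1=2f\cdot J$ and
\begin{eqnarray}
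\mathcal M&=&m+\frac\hbar m\,f\cdot J
+\frac{\hbar^2}{2m}\Big(\mathcal G_{ab}-\frac{f_af_b}{m^2}
-\frac im\nabla_af_b\Big)Q^{ab}\notag\\
&&+\frac{\hbar^2s}{2m^2}\,\epsilon^{abc}\,(\nabla_af_b)J_c+O(\hbar^3).
\label{M2}
\end{eqnarray}
The constraint $H\Phi=0$ follows from (\ref{main}), because
$2sH=\bar L(\hat\Pi+\mathcal M)S_\omega$. Thus $S_\omega$ and $H$ play the
roles of the Dirac-type and Klein--Gordon-type constraints of \cite{VP}, now
with mass and with fields that depend on $x$.

\subsection{Physical states}

We next check that a consistent coupling has the same number of states as the
free equation. Let $W$ be a smooth real function on a region $\Omega$ such
that
\begin{equation}
p_a=\partial_aW-eA_a,\qquad p^2=m^2,\qquad p_0>0 .
\end{equation}
The integral curves of $p^a$ are trajectories of a particle of mass $m$ and
charge $e$. Let $\Sigma$ be a transversal surface that each of them meets
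once. Choose the frame so that $p=(m,0,0)$ everywhere in $\Omega$, and seek
\begin{equation}
\Phi=e^{-iW/\hbar}\sum_{k\ge0}\hbar^k\Phi_k(x,z),  \label{wkb}
\end{equation}
with $\Phi_k$ smooth in $x$ and polynomial in $z$. On the amplitude, $\Pi_a$
acts as $p_a+i\hbar\nabla_a$. So $S$ and $\mathcal D$ reduce to (\ref{rest})
at leading order, and
\begin{equation}
H=\hbar\big(2ip\cdot\nabla+i(\nabla\cdot p)+H_1\big)+O(\hbar^2),
\end{equation}
where $H_1$ contains no derivatives.

Let $\chi=S\Phi$ and $h=H\Phi$, with the phase removed. We first impose only
\begin{equation}
\chi_2=0,\qquad h|_{z=0}=0 .  \label{two}
\end{equation}
At order $\hbar^k$, the first condition gives $\partial\Phi_k$ in terms of
the lower $\Phi_j$. It therefore fixes $\Phi$ in terms of the arbitrary
functions $\phi_k=\Phi_k|_{z=0}$. At order $\hbar^{k+1}$, the second
condition reads
\begin{equation}
\big(2ip^a\partial_a+c(x)\big)\phi_k
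=\text{terms depending on }\phi_0,\dots,\phi_{k-1},
\end{equation}
with a smooth function $c$. This transport equation has a unique solution for
any $\phi_k|_\Sigma$.

The remaining equations now hold automatically. Suppose that $\chi$ and $h$
vanish below order $\hbar^k$, and denote their coefficients at that order by
$\chi^{(k)}$ and $h^{(k)}$. The identity $\mathcal D\chi=Lh$ gives
\begin{equation}
2m\chi_1^{(k)}=(z\partial+2s)h^{(k)},\qquad 0=\partial h^{(k)} .
\end{equation}
Together with (\ref{two}), this forces $h^{(k)}=0$ and $\chi^{(k)}=0$. By
induction, $S\Phi=0$. Conversely, $S\Phi=0$ implies $H\Phi=0$ and hence
(\ref{two}). Therefore:

\medskip\noindent\textbf{II.} \emph{For any consistent coupling, the
solutions (\ref{wkb}) correspond one to one to the data
$\sum_k\hbar^k\phi_k|_\Sigma$. To all orders there is exactly one complex
amplitude, which is transported along the Lorentz-force trajectories.}\medskip

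When $\omega=O(\hbar^2)$ we have $H_1=-2f\cdot J$. The rest energy is then
shifted by $\hbar sf^0/m$, so that $g=2$, as in \cite{CNP}.

\subsection{The general coupling and the conserved current}

We now show that the choice of $\omega$ is the only freedom, apart from
redefinitions. Let $S$ be any consistent coupling, and suppose that
$S=S_\omega+\hbar^kX$ with $k\geq1$. For $k=1$ this is true with $\omega=0$.
Let $\mathcal D=\hat\Pi+\mathcal M$ be the operator belonging to $S_\omega$.
Then $\Lambda\mathcal DS=\hbar^k\Lambda\mathcal DX$, and $k$ applications of
(\ref{cons}) give $\Lambda\mathcal DX=R'S$.

Take symbols at rest and act on the vacuum. With $X_0$ the symbol of $X$ and
$v=X_01$, we find that $(2mv_1,0)^T$ lies in the image of $L$. Hence $v_1$ is
independent of $z$, say $v_1=-2sw$. Choose a polynomial $\beta$ in $J_+$ such
that $-2m\,\partial\beta1=v_2$. Then $X_0+wL-S_0\beta$ annihilates the
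vacuum. By (C) and (\ref{rest}),
\begin{equation}
X_0=-wL+S_0\beta+\rho S_0  \label{class}
\end{equation}
at rest, with $\rho$ tensorial.

We may replace $w$, $\beta$ and $\rho$ by their rotation-invariant parts and
extend them by (D). Then (\ref{class}) holds for all $p$ up to a multiple of
$p^2-m^2$, which can be absorbed into $\rho S_0$. Using the same letters for
operators with these symbols, we obtain from (\ref{shift})
\begin{equation}
(1-\hbar^k\rho)\,S\,(1-\hbar^k\beta)=S_{\omega+\hbar^kw}+O(\hbar^{k+1}).
\end{equation}
The left side is again consistent, since the two outer factors are
invertible. The step can therefore be repeated:

\medskip\noindent\textbf{III.} \emph{Every consistent coupling satisfies
$BSG=S_\omega$ for some $\omega$ and some local operators $B=1+O(\hbar)$ and
$G=1+O(\hbar)$.}\medskip

This freedom can be used to conserve probability. Consider
\begin{equation}
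K=\Pi\cdot J-sm-\hbar\,\frac{2s+1}{2m}\,f\cdot J .
\end{equation}
In the spirit of the Foldy--Wouthuysen expansion, we look for $\omega$, $G$
and $R$ such that
\begin{equation}
KG=RS_\omega .  \label{KG}
\end{equation}
By (\ref{LJ}), $\bar LJ^aL=(2s+1)J^a$. So (\ref{M2}) shows that (\ref{KG})
holds modulo $\hbar^2$ with $\omega=0$, $G=1$ and $R=\frac12\bar L$.

Suppose that $KG-RS_\omega=\hbar^kX$. At rest, decompose the symbol $X_0$ by
its weight under commutation with $J^0$. The parts of nonzero weight are
commutators with $K_0$. The part of weight zero is a polynomial in $J^0$,
hence a scalar plus a multiple of $K_0$. Since $K_0=\frac12\bar LS_0$, we can
write
\begin{equation}
X_0=-sw-K_0\beta+\rho S_0 .
\end{equation}
As before, (D) extends this relation to all $p$. Add $\hbar^k\beta$ to $G$,
$\hbar^k\rho$ to $R$ and $\hbar^kw$ to $\omega$. By (\ref{shift}) the error
becomes $O(\hbar^{k+1})$, and (\ref{KG}) follows by induction.

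If $S_\omega\Phi=0$, then $\Psi=G\Phi$ obeys $K\Psi=0$. This equation says
that $i\hbar J^a\nabla_a\Psi$ equals a symmetric operator acting on $\Psi$,
which gives:

\medskip\noindent\textbf{IV.} \emph{There are $\omega=O(\hbar^2)$ and
$G=1+O(\hbar^2)$ such that, for every solution of $S_\omega\Phi=0$, the field
$\Psi=G\Phi$ satisfies}
\begin{equation}
\nabla_a\langle\Psi,J^a\Psi\rangle=0
\end{equation}
\emph{to all orders. The density is positive in every frame, since
$J^0\geq s$.}\medskip

The $\omega$ obtained here may contain $\Pi$, so this version of the equation
need not be of first order.

\subsection{Absence of finite couplings}

We show that an infinite series is unavoidable. Take flat space, put
$\hbar=1$ and $P_a=i\partial_a$, and consider any gauge covariant equation
$S\Phi=0$ with
\begin{equation}
S=(\hat P-m)L+e\,\mathcal V[A]+O(e^2).
\end{equation}
We assume that $\mathcal V$ is linear in $A$, is covariant under translations
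and rotations, and contains finitely many derivatives of $A$ and $\Phi$. Its
dependence on the spin operators is otherwise unrestricted.

Let $A_a=\varepsilon_ae^{-iqx}$, $p=(m,0,0)$ and $p'=p+q$. On the free state
at rest,
\begin{equation}
\mathcal V[A]\,e^{-ipx}1=e^{-ip'x}\,v(\varepsilon,q;z).
\end{equation}
Here $v$ is linear in $\varepsilon$ and polynomial in $q$. It therefore has
bounded angular momentum, and rotation covariance makes it a polynomial in
$z$. A constant potential is pure gauge, so
$v(\varepsilon,0)=-\hat\varepsilon L1$.

A first-order correction $\Phi^{(1)}$ to this state must solve
$(\hat P-m)L\Phi^{(1)}=-e^{-ip'x}v$. We allow $\Phi^{(1)}$ to be any formal
power series in $z$ with distributions as coefficients. Applying
$\Lambda(\hat P+m)$ gives the necessary condition
\begin{equation}
\Lambda(\hat p'+m)v=0 .  \label{obst}
\end{equation}
For a real wave the two frequencies give separate conditions of this form.

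Suppose that (\ref{obst}) holds for all source-free waves,
$q^2=\varepsilon\cdot q=0$. These are parametrized by
$q_{\alpha\beta}=\pm\lambda_\alpha\lambda_\beta$ and
$\varepsilon_{\alpha\beta}=\lambda_{(\alpha}\mu_{\beta)}$, with Majorana
spinors $\lambda$ and $\mu$. The condition is polynomial in these spinors, so
it also holds for complex ones. In particular it holds for
\begin{equation}
\varepsilon=(1,0,0),\qquad q_0=q_+=0,\qquad q_-=t\neq0 .
\end{equation}
For these values $p'^2=m^2$. By (\ref{obst}), $(\hat p'+m)v=Lh$, where
\begin{equation}
h=\frac1{2s}\bar L(\hat p'+m)v
\end{equation}
is a polynomial in $t$ and $z$. Multiplying by $\hat p'-m$ gives
$(\hat p'-m)Lh=0$. By (\ref{up}), $h$ is a multiple of $(1+tz/2m)^{-2s}$,
which is not a polynomial in $z$. So $h=0$ for $t\ne0$, and by continuity
also for $t=0$. But at $t=0$,
\begin{equation}
h=-\frac1{2s}\bar L(\hat p+m)\gamma^0L1=-2m\neq0 .
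\end{equation}
This contradiction shows that (\ref{obst}) fails outside a proper algebraic
subset of the source-free waves:

\medskip\noindent\textbf{V.} \emph{For $s>0$ and $e\ne0$, no vertex
$\mathcal V$ with finitely many derivatives is admissible. In a generic
source-free plane wave, the free state at rest has no correction of first
order in $e$.}\medskip

The identity (\ref{id}), taken at first order in $e$, also implies
(\ref{obst}). Hence no consistent coupling that reduces to the free equation
at $e=0$ can terminate. For the finite-dimensional representations
$s=-\frac12,-1,\dots$ the function (\ref{up}) is a polynomial and the
argument does not apply, in agreement with the existence of the charged Dirac
equation. Result V is a relativistic counterpart of the non-locality observed
in \cite{HP}, and it holds for every choice of vertex.

\subsection{Closed forms}

In flat space with constant $f$, equation (\ref{LJ}) gives
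$\hat fL=2(f\cdot J\,L-L\,f\cdot J)$. So (\ref{ric}) is solved by
\begin{equation}
\mathcal M=\sqrt{m^2+2\hbar f\cdot J},\qquad U=m^2+2\hbar f\cdot J .
\end{equation}
In the notation of I, $\omega$ is the spin-zero part of $\mathcal M-m$.

For a magnetic field $f^a=(b,0,0)$ with $b>0$, this is an actual self-adjoint
operator and no expansion is needed. Put $\hbar=1$ and
$\Phi=e^{-iEx^0}\sum_r\phi_rz^r$ with $\phi_r\in L^2(\mathbb R^2)$. Equation
(\ref{main}) becomes
\begin{eqnarray}
(r+2s)(E-m_r)\phi_r+(r+1)\Pi_+\phi_{r+1}&=&0,  \label{l1}\\
(r+2s)\Pi_-\phi_r+(r+1)(E+m_r)\phi_{r+1}&=&0,  \label{l2}
\end{eqnarray}
where $m_r=\sqrt{m^2+(2r+2s+1)b}$, $\Pi_\pm=\Pi_1\pm i\Pi_2$ and
$[\Pi_-,\Pi_+]=2b$.

Since $\Pi_+$ is injective, a nonzero solution has $\phi_0\neq0$. Eliminating
$\phi_{r+1}$ gives $\Pi_+\Pi_-\phi_r=(E^2-m_r^2)\phi_r$. So $\phi_0$ lies in
some Landau level $n$, and $E^2=m_n^2$. Then $\phi_r$ lies in level $n-r$ and
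vanishes for $r>n$. By (\ref{l2}) we have $\phi_n\ne0$, so (\ref{l1}) at
$r=n$ forces $E=m_n$. Conversely, for this $E$ and any $\phi_0$ in level $n$,
(\ref{l2}) defines a solution of both equations. The spectrum is exactly
\begin{equation}
E_n=+\sqrt{m^2+(2n+2s+1)b},\qquad n=0,1,\dots,
\end{equation}
with the usual Landau degeneracy and no negative energies. For $b<0$ the
expression under the root in $m_r$ becomes negative at large $r$, and we
claim only the formal solution.

A plane wave of arbitrary profile has $f_a=k_a\alpha'(\xi)$, where
$\xi=k\cdot x$ and $k^2=0$. Put $N=\hbar k\cdot J$. Since $\hat k^2=0$,
equation (\ref{LJ}) gives
$L\,u(N)=\big(u(N)-\frac\hbar2\hat k\,u'(N)\big)L$ for any power series $u$.
With $\mathcal M=\mu(\xi,N)$ and $U=\mu^2$, equation (\ref{ric}) reduces to a
forced complex Hopf equation,
\begin{equation}
\mu\,\partial_N\mu+i\,\partial_\xi\mu=\alpha'(\xi),\qquad \mu(\xi,0)=m .
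\end{equation}
The powers $N^l$ have pure spin $l$, so this is the solution with $\omega=0$.
For analytic $\alpha$ the method of characteristics gives
\begin{eqnarray}
\mu&=&m-i\big[\alpha(\xi)-\alpha(\xi-it)\big],\notag\\
N&=&mt-i\int_0^t\big[\alpha(\xi-i\tau)-\alpha(\xi-it)\big]\,d\tau .
\end{eqnarray}
The second relation determines $t$ for small $N$, so the Taylor series of
$\mu$ in $N$ has a nonzero radius of convergence. To first order in the
field,
\begin{equation}
\mathcal M=m-i\big[\alpha(\xi)-\alpha(\xi-iN/m)\big].
\end{equation}
This agrees with (\ref{M2}). The infinitely many derivatives required by V
appear here as an imaginary, spin-dependent shift of the argument.

\section{Conclusions}

The quartion equation and its analogues for every spin $s>0$ can be coupled
to arbitrary electromagnetic and gravitational fields. It is enough to
replace the mass by the operator defined by (\ref{master}). The coupled
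equation has no new integrability conditions and keeps one degree of freedom.
Every other consistent coupling reduces to it for a suitable scalar term
$\omega$, and one choice of $\omega$ conserves a positive current. Within the
derivative expansion this answers the problem posed in \cite{CP}. It also
supplies the massive, space-time dependent interaction that the model of
\cite{VP} lacks, without using worldline supersymmetry. Result V shows that
the expansion cannot be replaced by a finite local vertex.

Results I--IV are statements about formal series, and we have not proved
convergence for a general background. We have not decided whether a single
$\omega$ can both keep the equation of first order and give a conserved
positive current. Result V concerns equations for $\Phi$ alone and does not
exclude formulations with additional fields, such as a statistical
Chern--Simons field.

Natural next steps are a coupling of the full $(1/4,3/4)$ supermultiplet to a
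super-Maxwell field, and the corresponding construction for Dirac's
positive-energy equation in $D=3+1$. The latter needs a replacement for (B),
whose proof relies on spinors having two components.

\end{document}
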